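\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Isometries and duality: an elementary proof]{An elementary proof of
Mart\'{\i}n's theorem on isometries and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Mart\'{\i}n found a real Banach space with no non-trivial uniformly
continuous one-parameter semigroup of surjective isometries whose dual has
infinitely many. We give an explicit sequence space with this property. The
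proof consists of computing its dual, which is $\ell_2\oplus_1\ell_1$, and
looking at the extreme points of the dual ball. We also give a short proof of
Mart\'{\i}n's theorem on C-rich subspaces of $C[0,1]$. Neither numerical
ranges nor $M$-ideals are needed.
\end{abstract}

\maketitle

\section{Introduction}
For a Banach space $X$, let $X^*$ be its dual, $L(X)$ the algebra of its
bounded linear operators, and $\iso(X)\subset L(X)$ the group of its
surjective linear isometries, with the topology of the operator norm.

Taking inverse adjoints embeds $\iso(X)$ in $\iso(X^*)$. M.~Mart\'{\i}n
\cite{Martin} showed that these groups can be very different near the
identity. He measured the difference in two ways. The \emph{tangent space}
$\mathcal{T}(\iso(X),\Id)$ consists of the derivatives $f'(0)$ of the maps
$f:[-1,1]\longrightarrow\iso(X)$ which satisfy $f(0)=\Id$ and are
differentiable at $0$. A \emph{uniformly continuous one-parameter semigroup}
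in $\iso(X)$ is a continuous homomorphism from $([0,\infty),+)$ into
$\iso(X)$; it is \emph{trivial} if it is constantly $\Id$. His paper rests on
the following two statements, namely the example announced in its abstract
\cite[Example~4.1]{Martin} and the theorem from which the example is derived
\cite[Theorem~3.3]{Martin}.

\begin{quote}
\noindent\textbf{(A)} {\slshape For some real Banach space $X$, every
uniformly continuous one-parameter semigroup in $\iso(X)$ is trivial and
$\mathcal{T}(\iso(X),\Id)=\{0\}$, whereas $\iso(X^*)$ has infinitely many
uniformly continuous one-parameter subgroups and
$\mathcal{T}(\iso(X^*),\Id)$ is infinite-dimensional.}

\smallskip
\noindent\textbf{(B)} {\slshape The dual of any separable real or complex
Banach space $E$ is isometric to an $L$-summand of $X(E)^*$, for a suitable
C-rich subspace $X(E)$ of $C[0,1]$ (see Definition~\ref{def:crich}).}
\end{quote}

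In \cite{Martin}, statement (B) is proved with the theory of $M$-ideals
\cite{HWW}, and two more results lead from (B) to (A). The first is that
$X(\ell_2)$ has numerical index one. This is deduced from a theorem of
K.~Boyko, V.~Kadets, M.~Mart\'{\i}n and D.~Werner \cite[Theorem~2.4]{BKMW},
or alternatively from the extreme points of the bidual ball
\cite[Remarks~3.4]{Martin}. The second is H.~Rosenthal's description of the
tangent space in terms of numerical ranges \cite[Theorem~1.4]{Rosenthal}.
Later, P.~Koszmider, M.~Mart\'{\i}n and J.~Mer\'{\i} \cite{KMM} obtained (A)
with $\iso(X)=\{\pm\Id\}$. Their proof uses the same $M$-ideal argument
together with a compact space $K$ such that $C(K)$ has few operators.

The purpose of this note is to prove (A) and (B) without these tools. For (A),
take a dense sequence $(u_n)$ in the unit ball of the real space $\ell_2$ and
put
$$
Y=c_0+\big\{(\langle h,u_n\rangle)_n\ :\ h\in\ell_2\big\}\subset\ell_\infty .
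$$
Knowing only the duals of $c_0$ and $\ell_2$, one checks that
$Y^*=\ell_2\oplus_1\ell_1$, and both halves of (A) can be read from this
formula. The summand $\ell_2$ can be rotated. The summand $\ell_1$ makes the
coordinate functionals isolated extreme points of the dual ball, so an
isometry of $Y$ close to the identity has to fix every coordinate. The
conclusion is in fact stronger than (A): the group $\iso(Y)$ is discrete, and
it has no non-trivial strongly continuous semigroup either. For (B) we keep
Mart\'{\i}n's space, and we find its dual in one step by splitting a measure.

Section~2 contains the two observations on isometries that we need, Section~3
computes the two duals and proves (B), and Section~4 proves (A). Earlier
sources for the ideas are indicated as they appear.

The closed unit ball and the unit sphere of $X$ are denoted by $B_X$ and
$S_X$. The notation $X=V\oplus_1W$ means that $X$ is the direct sum of $V$ and
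$W$ with $\|v+w\|=\|v\|+\|w\|$; we then call $V$ an \emph{$L$-summand} of $X$.
For a locally compact space $U$, we write $M(U)=C_0(U)^*$ for the space of
finite regular Borel measures on $U$ with the total variation norm.

\section{The tool: extreme points and isometries}
Our first observation comes from the classical proof of the Banach--Stone
theorem by extreme points, due to R.~Arens and J.~Kelley \cite{AK}. Its
hypothesis is a variant of D.~Werner's notion of a nicely embedded space
\cite{Werner}. Its conclusion was obtained in \cite{KMM}, by other means, for
the extremely non-complex spaces studied there.

\begin{prop}\label{prop:discrete}
Let $X$ be a real Banach space. Suppose that a set $D\subset S_{X^*}$
separates the points of $X$ and that $\R\delta$ is an $L$-summand of $X^*$ for
every $\delta\in D$. Then $\|\Id-T\|=2$ for every $T\in\iso(X)$ other than
$\Id$. In particular, $\iso(X)$ is discrete, its uniformly continuous
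one-parameter semigroups are trivial, and $\mathcal{T}(\iso(X),\Id)=\{0\}$.
\end{prop}

\begin{proof}
As $D$ separates points and $T\neq\Id$, some $\delta\in D$ satisfies
$T^*\delta\neq\delta$. Write $X^*=\R\delta\oplus_1W$ and
$$
T^*\delta=a\delta+w,\qquad w\in W,\quad |a|+\|w\|=1 .
$$
The point $\delta$ is extreme in $B_{X^*}$, being the only point of this ball
at which the first coordinate attains its maximum $1$. Hence $T^*\delta$ is
extreme too. This forces $a=0$ or $w=0$, for otherwise $T^*\delta$ would lie
strictly between $\sgn(a)\delta$ and $w/\|w\|$. Thus either $T^*\delta\in S_W$
or $T^*\delta=-\delta$. In both cases $\|\delta-T^*\delta\|=2$, and so
$\|\Id-T\|=2$.

The group $\iso(X)$ is therefore discrete. A continuous map from an interval
into it is constant, and a map into it which is differentiable at $0$ is
constant near $0$.
\end{proof}

The second observation is the one used in \cite{Martin} to produce isometries
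of the dual.

\begin{prop}\label{prop:rotations}
If $Z=\ell_2\oplus_1W$, then $\iso(Z)$ has infinitely many uniformly
continuous one-parameter subgroups and $\mathcal{T}(\iso(Z),\Id)$ is
infinite-dimensional.
\end{prop}

\begin{proof}
Let $A\in L(\ell_2)$ be skew-adjoint. The adjoint of $\exp(tA)$ is its inverse
$\exp(-tA)$, so $t\longmapsto\exp(tA)\oplus\Id_W$ is a uniformly continuous
one-parameter group in $\iso(Z)$. Its derivative at $0$ is $A\oplus0$. The
skew-adjoint operators form an infinite-dimensional real space, and the
rotations in different coordinate planes give different subgroups.
\end{proof}

\section{The constructions}
We begin with the sequence space. Let $E$ be a separable real Banach space,
and fix a sequence $(u_n)$ in $B_{E^*}$ with
\begin{equation}\label{eq:limsup}
\limsup_n|u_n(e)|=\|e\|\qquad(e\in E).
\end{equation}
To get one, take norming functionals for the terms of a dense sequence in $E$,
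and list each of them infinitely often. For $E=\ell_2$, any dense sequence in
the unit ball will do. We define
$$
Je=(u_n(e))_n\quad(e\in E),\qquad\qquad Y(E)=c_0+J(E)\subset\ell_\infty ,
$$
and we let $\delta_n$ be the $n$th coordinate functional on $Y(E)$. The model
for this definition is \cite[Example~3.1]{BKMW}, which is the case of a
certain two-dimensional $E$ and a sequence $(u_n)$ of period three.

\begin{theorem}\label{th:sequence}
The space $Y(E)$ is closed in $\ell_\infty$, and $Y(E)^*$ is isometric to
$E^*\oplus_1\ell_1$, with the functionals $\delta_n$ corresponding to the unit
vectors of $\ell_1$.
\end{theorem}

\begin{proof}
If $x\in Je+c_0$, then $\|e\|=\limsup_n|x_n|\leqslant\|x\|$ by
\eqref{eq:limsup}. So $Qx=e$ defines a linear contraction
$Q:Y(E)\longrightarrow E$, and $JQ$ is a bounded projection. Its kernel $c_0$
and its range $J(E)\cong E$ are complete, hence so is $Y(E)$.

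Consider the linear contraction
$\Psi:E^*\oplus_1\ell_1\longrightarrow Y(E)^*$ given by
$$
\Psi(e^*,a)(x)=e^*(Qx)+\sum_{n=1}^\infty a_nx_n .
$$
It is onto. Indeed, given $\varphi\in Y(E)^*$, let $a\in\ell_1$ represent
$\varphi|_{c_0}$. Then $\psi=\varphi-\Psi(0,a)$ vanishes on $c_0$, so
$\psi=\psi JQ=\Psi(\psi J,0)$.

It is also isometric. For $e\in B_E$, the sequence
$$
x^{(N)}=\big(\sgn a_1,\dots,\sgn a_N,\,u_{N+1}(e),\,u_{N+2}(e),\dots\big)
$$
belongs to $B_{Y(E)}$ and satisfies $Qx^{(N)}=e$. Hence
$\Psi(e^*,a)(x^{(N)})$ tends to $e^*(e)+\|a\|_1$ as $N\to\infty$. Taking the
supremum over $e$ gives $\|\Psi(e^*,a)\|\geqslant\|e^*\|+\|a\|_1$.
\end{proof}

This is all that (A) requires. We turn to (B), where the scalars may be real
or complex.

\begin{definition}[{\cite[Definition~2.3]{BKMW}}]\label{def:crich}
A closed subspace $X$ of $C(K)$, with $K$ compact Hausdorff, is \emph{C-rich}
when each nonempty open subset of $K$ contains the supports of non-negative
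norm-one continuous functions arbitrarily close to $X$.
\end{definition}

Let $\Delta\subset[0,1]$ be the Cantor set and put $U=[0,1]\setminus\Delta$.
The Banach--Mazur theorem says that a separable Banach space $E$ embeds
linearly and isometrically in $C(\Delta)$. (Compose the elements of $E$ with a
continuous surjection from $\Delta$ onto the compact metrizable space
$(B_{E^*},w^*)$; see \cite[\S1.4]{AlbiacKalton}.) Fix such an embedding and,
following \cite{Martin}, consider the closed subspace
$$
X(E)=\big\{f\in C[0,1]\ :\ f|_\Delta\in E\big\}.
$$
The next theorem contains (B). The description of the dual is known
\cite[Remarks~3.4]{Martin}, \cite[Lemma~2.2]{KMM}. We prove it by applying
directly to $X(E)$ the splitting of measures that lies behind
\cite[Example~I.1.4(a)]{HWW}.

\begin{theorem}\label{th:continuous}
For every separable Banach space $E$, the space $X(E)$ is C-rich in $C[0,1]$,
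and the formula
$$
\Psi(e^*,\mu)(f)=e^*(f|_\Delta)+\int_Uf\,d\mu
$$
defines a linear isometry from $E^*\oplus_1M(U)$ onto $X(E)^*$.
\end{theorem}

\begin{proof}
The space $X(E)$ contains $C_0(U)=\{f\in C[0,1]:f|_\Delta=0\}$. Since $U$ is
open and dense, it is C-rich.

Clearly $\|\Psi\|\leqslant1$. If $\Psi(e^*,\mu)=0$, then testing on $C_0(U)$
gives $\mu=0$, and then $e^*=0$ because every member of $E$ extends
continuously to $[0,1]$. So $\Psi$ is injective.

Let $\varphi\in X(E)^*$. By the Hahn--Banach and Riesz theorems, $\varphi$ is
integration against a measure $\nu$ on $[0,1]$ with $\|\nu\|=\|\varphi\|$. Put
$e^*(g)=\int_\Delta g\,d\nu$ for $g\in E$, and $\mu=\nu|_U$. Then
$\Psi(e^*,\mu)=\varphi$ and
$$
\|e^*\|+\|\mu\|\leqslant|\nu|(\Delta)+|\nu|(U)=\|\varphi\|.
$$
Thus $\Psi$ is onto and $\|\Psi^{-1}\|\leqslant1$.
\end{proof}

\begin{remarks}$ $
\begin{enumerate}
\item[(a)] The last proof applies unchanged to a compact Hausdorff space $K$,
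a closed nowhere dense set $L\subset K$ and a closed subspace $E$ of $C(L)$.
With $K=(B_{E^*},w^*)\times[0,1]$ and $L=B_{E^*}\times\{0\}$, it gives the
version of (B) for non-separable $E$ in \cite[Proposition~3.5]{Martin}.
\item[(b)] If $E$ is the Euclidean plane, one may take $u_n=(\cos n,\sin n)$
in \eqref{eq:limsup}. So adding to $c_0$ the two sequences $(\cos n)$ and
$(\sin n)$ already produces a space whose dual admits rotations, although its
own isometry group is discrete by Proposition~\ref{prop:discrete}.
\end{enumerate}
\end{remarks}

\section{The examples}
From now on the scalars are real. We can prove (A) both for the sequence space
and for the space used in \cite[Example~4.1]{Martin}.

\begin{example}\label{ex:main}
{\slshape Let $X$ be $Y(\ell_2)$ or $X(\ell_2)$. Then $\iso(X)$ is discrete,
so its uniformly continuous one-parameter semigroups are trivial and
$\mathcal{T}(\iso(X),\Id)=\{0\}$. The group $\iso(X^*)$ has infinitely many
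uniformly continuous one-parameter subgroups, and
$\mathcal{T}(\iso(X^*),\Id)$ is infinite-dimensional.}
\end{example}

\begin{proof}
By Theorem~\ref{th:sequence}, $Y(\ell_2)^*=\ell_2\oplus_1\ell_1$, and each
$\delta_n$ has norm one and spans an $L$-summand. Apply
Proposition~\ref{prop:discrete} with $D=\{\delta_n:n\geqslant1\}$, and
Proposition~\ref{prop:rotations} with $W=\ell_1$.

By Theorem~\ref{th:continuous}, $X(\ell_2)^*=\ell_2\oplus_1M(U)$, and the
evaluation at $t\in U$ is the point mass $\delta_t$. It spans an $L$-summand
because $M(U)=\R\delta_t\oplus_1\{\mu:\mu(\{t\})=0\}$. These evaluations
separate the points of $X(\ell_2)$, as $U$ is dense, so the same two
propositions apply.
\end{proof}

Mart\'{\i}n has pointed out that $\iso(X(\ell_2))$ does contain non-trivial
semigroups which are continuous for the strong operator topology, and has
given this as a motivation for the construction in \cite{KMM}; see
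\cite{MartinTalk}. The sequence space does not reach the conclusion
$\iso(X)=\{\pm\Id\}$ of that paper, since finitely many coordinates can always
be permuted. It does, however, exclude those semigroups.

\begin{example}
{\slshape The space $Y(\ell_2)$ has separable dual $\ell_2\oplus_1\ell_1$, and
every strongly continuous one-parameter semigroup in $\iso(Y(\ell_2))$ is
trivial.}
\end{example}

\begin{proof}
The extreme points of the unit ball of $\ell_2\oplus_1\ell_1$ are the points
of $S_{\ell_2}$ and the functionals $\pm\delta_n$. The latter are exactly the
ones that are norm-isolated in this set, so $T^*$ permutes them for every
$T\in\iso(Y(\ell_2))$. Let $b_n$ be the $n$th unit vector of $c_0$. Then
$\delta_n(Tb_n)\in\{-1,0,1\}$, and the value $1$ occurs only if
$T^*\delta_n=\delta_n$. Along a strongly continuous semigroup $(T_t)$, the
number $\delta_n(T_tb_n)$ depends continuously on $t$ and equals $1$ at $t=0$.
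Hence $T_t^*\delta_n=\delta_n$ for all $n$ and $t$, that is, $T_t=\Id$.
\end{proof}

\end{document}
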